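\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\Eb}{E_\flat}
\newcommand{\ta}{\widetilde a}
\newcommand{\tb}{\widetilde b}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title[Instability of Dirac solitons]{Instability of Dirac solitons in one--dimensional\\ nonlinear Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

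\begin{document}

\begin{abstract}
Dirac solitons are standing waves of the focusing cubic Schr\"odinger equation with a periodic potential $V+\delta W$ whose envelope solves a nonlinear Dirac equation. We prove that they are unstable. For generic $V$ and $W$ and all small $\delta$, the linearization has at least $c\,\delta^{-1/2}$ unstable eigenvalues, and the soliton is orbitally unstable. This holds at the lowest Dirac point and at every other one that satisfies an explicit resonance condition. It holds whether or not the envelope is stable for the Dirac equation, which does not see the unstable modes. The same mechanism destabilizes solitons near band edges. The main tool is a theorem valid at any amplitude: for a generic periodic potential and the fixed cubic nonlinearity, no soliton has more than two embedded eigenvalues away from thresholds.
\end{abstract}

\maketitle

\noindent{\footnotesize AMS Subject Classification: 35Q55, 35B35, 37K45, 34L05}

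\noindent{\footnotesize Keywords: Dirac solitons, gap solitons, oscillatory instability, embedded eigenvalues, periodic Schr\"odinger operators}

\section{Introduction and main results}

We study the stability of the solitons that the equation
\begin{equation}\label{NLS}
i\partial_t\psi=H_q\psi-|\psi|^2\psi,\qquad H_q:=-\partial_x^2+q(x),\qquad q\ \text{real and $1$--periodic},
\end{equation}
carries near a Dirac point, and we ask whether the effective nonlinear Dirac (NLD) equation can predict it.

If a potential $V$ of period $1/2$ is regarded as $1$--periodic, its dispersion curves cross linearly at quasi--momentum $\pi$. These crossings are the Dirac points of \cite{FLW17}. A perturbation $\delta W$ with $W(x+1/2)=-W(x)$ typically opens a gap of width of order $\delta$ around the crossing energy $\mu_*$. In this gap Borrelli, Danesi, Dovetta and Tentarelli \cite{BDDT} constructed \emph{Dirac solitons}. They are standing waves $e^{-i\mu_\delta t}u_\delta$ with
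\begin{equation}\label{ansatz}
u_\delta(x)\approx\sqrt\delta\,\big(\Psi_-(\delta x)\Phi_-(x)+\Psi_+(\delta x)\Phi_+(x)\big),
\end{equation}
where $\Phi_\pm$ are the Bloch waves at the crossing and $\Psi$ solves a stationary NLD equation. The case $V\equiv0$ goes back to \cite{PS07}. Time--dependent NLD equations have been justified for wave packets of width $1/\delta$ and times of order $1/\delta$, in \cite{Da26} on the line and in \cite{AS18} for honeycomb lattices.

None of these results decides whether $u_\delta$ is stable. The customary approach is to study the effective equation, whose solitons are found numerically to be spectrally stable in part of the gap \cite{BPZ98,CP06}. We show that, for \eqref{NLS}, this approach gives the wrong answer.

The reason lies in the part of the spectrum that \eqref{ansatz} discards. A linear wave sees the soliton as the attractive well $-2u_\delta^2$, of depth $\delta$ and width $1/\delta$. Below the bottom of the spectrum this well binds about $\delta^{-1/2}$ states. The cubic term converts two particles of the soliton into one particle in a bound state of energy $E$ and one of energy $2\mu_\delta-E$. If the latter energy lies in a band, the second particle escapes, and the bound state grows.

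This mechanism is due to Pelinovsky, Sukhorukov and Kivshar \cite{PSK04}, who described it for solitons near band edges by formal asymptotics and numerics; see also the computations in \cite{KZA16}. Its rigorous background is the fact that an embedded eigenvalue of negative Krein signature leaves the real axis under suitable perturbations \cite{Gr90,TY02,CPV05}. To apply that fact one must know that a Fermi golden rule coefficient is nonzero. Here the coefficient is a highly oscillatory integral, expected to be exponentially small in $\delta$, so no expansion in powers of $\delta$ should detect it. Nor can the linearized operator be perturbed freely, since it is determined by $q$ through the soliton. We know of no earlier proof of this instability for \eqref{NLS}.

\subsection{Setting and main results}

We use the following notation:
\begin{enumerate}[label=(\roman*)]
\item $\|\cdot\|_p$ is the norm of $L^p(\R)$, $\|\cdot\|:=\|\cdot\|_2$, and $\langle f,g\rangle:=\int_\R f\overline g$;
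\item $(\tau f)(x):=f(x+1)$;
\item $\Delta_q(E)$ is the trace of the monodromy matrix of $H_q-E$ over the period $1$;
\item a \emph{left edge} of $H_q$ is the left endpoint of a connected component of $\sigma(H_q)$;
\item $c$ and $C$ are positive constants, independent of the small parameter at hand.
\end{enumerate}

A \emph{soliton} for $q$ is a pair $(\mu,u)$ with $\mu\in\R\setminus\sigma(H_q)$ and $u\in H^2(\R)\setminus\{0\}$ real, such that $(H_q-\mu)u=u^3$. Linearizing \eqref{NLS} at $e^{-i\mu t}u$ along $e^{-i\mu t}\big(ae^{-i\lambda t}+\overline be^{i\overline\lambda t}\big)$ gives
\begin{equation}\label{lin}
(H_q-\mu-\lambda)a=u^2(2a+b),\qquad (H_q-\mu+\lambda)b=u^2(a+2b).
\end{equation}

\begin{definition}
A number $\lambda\in\C$ is an \emph{eigenvalue} of the soliton if \eqref{lin} has a nonzero solution in $H^2(\R)^2$. It is \emph{unstable} if $\im\lambda>0$. It is \emph{embedded} if it is real and
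\begin{equation}\label{emb}
|\Delta_q(\mu+\lambda)|<2<|\Delta_q(\mu-\lambda)|,
\end{equation}
that is, if $\mu+\lambda$ is inside a band and $\mu-\lambda$ is in a gap. The soliton is \emph{orbitally unstable} if some $H^1$--neighbourhood of $\{e^{i\theta}u:\theta\in\R\}$ is left by solutions of \eqref{NLS} that start arbitrarily close to $u$ in $H^1(\R)$.
\end{definition}

Let $X$ be either the space of real, continuous, $1$--periodic functions with zero mean, or its subspace of even functions, with the supremum norm. Every $Q\in X$ splits uniquely as
\begin{equation}\label{split}
Q=V+W,\qquad V(x+1/2)=V(x),\qquad W(x+1/2)=-W(x).
\end{equation}

\begin{definition}
A subset of a separable Banach space is \emph{negligible} if it is covered by countably many sets $\{f=0\}$, where each $f$ is a real--analytic function on an open ball and is not identically zero.
\end{definition}

A negligible subset of $X$ is meagre among smooth potentials and among potentials analytic in a given strip. It also has probability zero for random Fourier series with independent Gaussian coefficients (Lemma \ref{lem:small}). Our first theorem has no restriction on the amplitude, the shape or the gap of the soliton.

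\begin{theorem}[Embedded eigenvalues]\label{thm:emb}
There is a negligible set $\mathcal N\subset X$ such that the following holds for every $Q=V+W\in X\setminus\mathcal N$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every $\delta\neq0$, every soliton for $V+\delta W$ has at most two embedded eigenvalues.
\item For all $\mu$ outside a countable set, no soliton $(\mu,u)$ for $Q$ has an embedded eigenvalue.
\end{enumerate}
\end{theorem}

We now list the properties of Dirac solitons that we need.

\begin{assumption}[Dirac solitons]\label{ass}
The potentials $V,W$ are smooth, real, even, have zero mean and satisfy \eqref{split}, and $\Delta_V(\mu_*)=-2$. For all small $\delta>0$, $(\mu_\delta,u_\delta)$ is a soliton for $V+\delta W$ with
\begin{equation}\label{approx}
|\mu_\delta-\mu_*|\le C\delta,\qquad \big\|u_\delta-\sqrt\delta\,U(\cdot,\delta\,\cdot)\big\|_{H^2(\R)}\le C\delta .
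\end{equation}
Here $U(x,y)=\Psi_-(y)\Phi_-(x)+\Psi_+(y)\Phi_+(x)$ is real and not identically zero, $\Psi_\pm$ are Schwartz functions, and $\Phi_\pm$ are smooth with $\tau\Phi_\pm=-\Phi_\pm$.
\end{assumption}

By \cite[Theorems 1.6 and 1.8]{BDDT}, such a family exists at a Dirac point whenever $\vartheta_\sharp:=\int_0^1W\Phi_+\overline{\Phi_-}\neq0$. There is one with $\mu_\delta=\mu_*+\delta\mu_\sharp$ for every $\mu_\sharp\in(-|\vartheta_\sharp|,|\vartheta_\sharp|)$.

\begin{definition}
The Dirac point $\mu_*$ is \emph{resonant} if $H_V$ has a left edge $\Eb$ with
\begin{equation}\label{res}
|\Delta_V(2\mu_*-\Eb)|<2 .
\end{equation}
\end{definition}

The lowest Dirac point is resonant for \emph{every} $V$. So is every sufficiently high one, provided the gap below its band is open (Lemma \ref{lem:res}).

\begin{theorem}[Instability of Dirac solitons]\label{thm:main}
Let Assumption \ref{ass} hold, and let $\mu_*$ be the lowest Dirac point or any other resonant one. Then, for all small $\delta>0$, the soliton $(\mu_\delta,u_\delta)$ has at least $c\,\delta^{-1/2}$ distinct eigenvalues with
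\begin{equation}\label{where}
|\lambda-(\mu_*-\Eb)|\le C\delta,\qquad 0\le\im\lambda\le C\delta^2,
\end{equation}
each of which is unstable or embedded.

If $V+W$ is outside the negligible set $\mathcal N$ of even potentials given by Theorem \ref{thm:emb}, then all but at most two of them are unstable, and the soliton is orbitally unstable.
\end{theorem}

The set $\mathcal N$ does not depend on $\mu_*$, on $\mu_\sharp$ or on $\delta$. The eigenvalues \eqref{where} have frequency of order one and growth rate $O(\delta^2)$, whereas the NLD equation describes frequencies and growth rates of order $\delta$. Thus the NLD equation correctly predicts the existence of Dirac solitons, but it cannot establish their stability.

The method also applies to the solitons $u\approx\eps\,c_1\operatorname{sech}(c_2\eps x)\Phi(x)$ that bifurcate from a left edge $\mu_0$ in a lattice of any depth \cite{BSTU06,Pe11}. Only their size matters.

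\begin{theorem}[Instability near band edges]\label{thm:edge}
Let $Q\in X\setminus\mathcal N$, $E_0:=\inf\sigma(H_Q)$ and $M\ge1$, and let $\mu_0\in\R$ satisfy $|\Delta_Q(2\mu_0-E_0)|<2$. There is $\eps_0>0$ with the following property. Let $(\mu,u)$ be a soliton for $Q$ with $|\mu-\mu_0|\le\eps_0$ and $\mu$ outside the countable set of Theorem \ref{thm:emb}. Suppose that, for some $\eps\in(0,\eps_0)$,
\[
\|u\|_\infty\le M\eps,\qquad \frac\eps M\le\int_{|x|\le1/\eps}u^2\le\|u\|^2\le M\eps .
\]
Then the soliton has an unstable eigenvalue and is orbitally unstable.
\end{theorem}

\begin{remark}
Three things are not proved here. We do not certify that any one given potential lies outside $\mathcal N$. We give no lower bound on the growth rates; we expect them to be exponentially small, like the translational eigenvalue computed formally in \cite{HAY11}. Finally, we do not treat non--resonant Dirac points.
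\end{remark}

The proof of Theorem \ref{thm:main} never evaluates the Fermi golden rule. We first show that each cluster of bound states of $H_q-2u^2$ produces an eigenvalue with $\im\lambda\ge0$. For this we use a dissipative regularization, as in proofs of Pontryagin's invariant subspace theorem \cite{AI89}. Theorem \ref{thm:emb} then excludes equality, apart from two exceptions.

To prove Theorem \ref{thm:emb}, we use analyticity to reduce to a nowhere differentiable potential. For such a potential, the single identity expressing the persistence of an embedded eigenvalue splits into infinitely many, which are incompatible. The splitting is a Lie bracket argument, with $x$ as time and $q$ as a control. The idea that a rough control separates vector fields is borrowed from Norris--type lemmas in stochastic analysis; see \cite{HP13}.

\subsection{Organization of the paper}
\begin{enumerate}[label=(\roman*)]
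\item Section \ref{sec:per} contains the estimates on periodic operators that we need;
\item Section \ref{sec:emb} contains the proof of Theorem \ref{thm:emb};
\item Section \ref{sec:crit} gives an instability criterion for an arbitrary soliton;
\item Section \ref{sec:proof} verifies this criterion and proves Theorems \ref{thm:main} and \ref{thm:edge}.
\end{enumerate}

\section{Estimates for periodic Schr\"odinger operators}\label{sec:per}

\subsection{Floquet theory and resonant Dirac points}

We take the following facts from \cite{Ea73} and \cite[Section XIII.16]{RS78}. The function $\Delta_q(E)$ is entire of order $1/2$ in $E$ and analytic in $q$. Moreover $\sigma(H_q)=\{E\in\R:|\Delta_q(E)|\le2\}$, and $\Delta_q'\neq0$ at a left edge. On the Bloch fibre of quasi--momentum $k$, both sides of
\begin{equation}\label{tau}
\tau+\tau^{-1}=\Delta_q(H_q)
\end{equation}
equal $2\cos k$, so this operator identity holds. The diagonal of the Green function is, up to sign, an entry of the monodromy matrix based at $x$ divided by $(\Delta_q^2-4)^{1/2}$. Hence
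\begin{equation}\label{green}
|G_q(x,x;z)|\le C\,|\Delta_q(z)^2-4|^{-1/2}
\end{equation}
for $q$ and $z$ in bounded sets.

Let $V,W$ be as in \eqref{split}, and let $D$ be the discriminant of $H_V$ over the period $1/2$. Then $\Delta_V=D^2-2$, so the Dirac points are the zeros of $D$. At a left edge $\Eb$ of $H_V$ we have
\begin{equation}\label{edge}
\Delta_V(\Eb)=2,\qquad\Delta_V'(\Eb)<0 .
\end{equation}
The $1$--periodic solution $\Phi$ of $H_V\Phi=\Eb\Phi$ is then unique up to a factor, and $\Phi^2$ has period $1/2$. Translation by $1/2$ turns $V+\delta W$ into $V-\delta W$, so $\Delta_{V+\delta W}$ is even in $\delta$. Thus, locally uniformly in $E$,
\begin{equation}\label{even}
\Delta_{V+\delta W}(E)=\Delta_V(E)+O(\delta^2).
\end{equation}

\begin{lemma}\label{lem:res}
The lowest Dirac point is resonant, with $\Eb=\inf\sigma(H_V)$. If $n$ is large and the gap of $H_V$ near $(2n\pi)^2$ is open, the next Dirac point is resonant.
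\end{lemma}

\begin{proof}
Let $[E_0,E_1]$ be the first band for the period $1/2$, on which $D$ decreases from $2$ to $-2$. The function $D'$ is entire of order $1/2$, its zeros $c_j$ are real and at least $E_1$, and $D'<0$ on $(-\infty,E_1)$. By Hadamard's factorization, $D''/D'=\sum_j(E-c_j)^{-1}<0$ there. So $D$ is strictly convex on the band, and $D\big((E_0+E_1)/2\big)<0$. Its first zero $\mu_*$ therefore satisfies $\mu_*<2\mu_*-E_0<E_1$. Hence $-2<D(2\mu_*-E_0)<0$, which is \eqref{res}.

For the second claim, the asymptotics of periodic and antiperiodic eigenvalues give $\Eb=(2n\pi)^2+o(1)$ and $\mu_*=(2n+1)^2\pi^2+o(1)$. Then $2\mu_*-\Eb=(2n+2)^2\pi^2-2\pi^2+o(1)$. This lies strictly between $\mu_*$ and the next periodic eigenvalue.
\end{proof}

\subsection{The resolvent inside a band}

Set
\[
[f]:=\|f\|+\|(\tau-1)f\|_1 .
\]
The second estimate below expresses that a function with quasi--momentum close to $0$ couples weakly to the interior of a band.

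\begin{lemma}\label{lem:lap}
Let $z_0\in\R$ satisfy $|\Delta_{q_0}(z_0)|<2$, and let $M>0$. Let $\|q-q_0\|_\infty+|z-z_0|$ be small enough, let $\im z>0$, and let $w$ be real with $\|w\|_1+\|w\|_\infty\le M$. Then $R:=(H_q-w-z)^{-1}$ satisfies
\begin{equation}\label{lap}
\|R\|_{L^1\to L^\infty}\le C,\qquad |\langle Rf,g\rangle|\le C\,[f]\,[g],
\end{equation}
with $C$ independent of $q$, $z$ and $w$.
\end{lemma}

\begin{proof}
\emph{Step (i): the first bound.} The transfer matrices of $H_q-\re z$ are uniformly bounded, because $\Delta_q(\re z)$ stays in a compact subset of $(-2,2)$. Let $\phi$ solve $(H_q-w-z)\phi=0$ and put $n:=|\phi|^2+|\phi'|^2$. Gronwall's inequality gives
\[
n(x')\ge c\,e^{-C\im z\,|x'-x|}\,n(x).
\]
Also $\int_I|\phi|^2\ge c\int_In$ on unit intervals $I$, since the potential is bounded.

Let $\phi_\pm$ be the solutions that are square integrable at $\pm\infty$, and put $j_\pm:=\pm\im(\overline{\phi_\pm}\phi_\pm')$. Then
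\[
j_+(x)=\im z\int_x^\infty|\phi_+|^2,\qquad j_-(x)=\im z\int_{-\infty}^x|\phi_-|^2 .
\]
The two inequalities above give $j_\pm\ge c\,|\phi_\pm|^2$. The Wronskian satisfies
\[
|\phi_+'\phi_--\phi_+\phi_-'|\ge|\phi_+\phi_-|\Big(\frac{j_+}{|\phi_+|^2}+\frac{j_-}{|\phi_-|^2}\Big)\ge2\sqrt{j_+j_-}.
\]
As $j_+$ is decreasing, $|\phi_+(x')\phi_-(x)|\le C\sqrt{j_+(x)j_-(x)}$ for $x'\ge x$. So the kernel of $R$ is bounded.

\emph{Step (ii): the second bound.} Let $R_0:=(H_q-z)^{-1}$, to which Step (i) also applies. The operator $T:=(\Delta_q(H_q)-\Delta_q(z))R_0$ is uniformly bounded on $L^2$ by the spectral theorem, because $|\Delta_q|\le2$ on $\sigma(H_q)$. By \eqref{tau},
\[
(2-\Delta_q(z))R_0=T+(\tau^{-1}-1)R_0(\tau-1),
\]
and $|2-\Delta_q(z)|\ge c$. Hence
\[
\Big|\int(R_0f)g\Big|\le C[f][g],\qquad \|R_0f\|_{L^2+L^\infty}\le C[f].
\]
It follows that $\|wR_0f\|_1\le C[f]$ and $\int|w\,R_0f\,R_0g|\le C[f][g]$. Now use $R=R_0+R_0wR_0+R_0wRwR_0$, the symmetry of the kernel of $R_0$, and Step (i).
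\end{proof}

\subsection{Counting bound states below an edge}

\begin{lemma}\label{lem:count}
Let $\Delta_{q_0}(\Eb)=2$, $\Delta_{q_0}'(\Eb)<0$ and $M\ge1$, and let $\eps>0$ be small enough. Suppose that $\|q-q_0\|_\infty\le1$ and that $|\Delta_q-\Delta_{q_0}|\le M\eps^4$ on the disc $|E-\Eb|\le1$. Let $w\in L^1(\R)$ be real with $\|w\|_\infty\le M\eps^2$. Then the interval
\[
J:=[\Eb-M\eps^2,\ \Eb-\eps^2/M]
\]
has distance at least $c\,\eps^2$ from $\sigma(H_q)$, and it contains at most $C\|w\|_1/\eps$ points of $\sigma(H_q-w)$.
\end{lemma}

\begin{proof}
Within distance $\eps^2/(2M)$ of $J$ on the real axis we have $\Delta_q>2$, which proves the first claim. By Weyl's theorem, the spectrum of $H_q-w$ in $J$ consists of finitely many eigenvalues, say $n$. Let $\Pi$ be the corresponding spectral projection.

A normalized eigenfunction $b$ with eigenvalue $E\in J$ satisfies $\|wb\|=\|(H_q-E)b\|\ge c\,\eps^2$. With $z:=\Eb+i\eps^2$ we also have $\|(H_q-z)\Pi\|\le C\eps^2$. Therefore, in the Hilbert--Schmidt norm,
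\[
c\,\eps^4n\le\|w\Pi\|_{HS}^2\le C\eps^4\|w(H_q-z)^{-1}\|_{HS}^2=C\eps^4\int w^2\,\frac{\im G_q(x,x;z)}{\im z}\,dx .
\]
Since $|\Delta_q(z)^2-4|\ge c\,\eps^2$, \eqref{green} bounds the last integral by $C\|w\|_1/\eps$.
\end{proof}

\section{Proof of Theorem \ref{thm:emb}}\label{sec:emb}

\subsection{Negligible sets}

\begin{lemma}\label{lem:small}
Let $\mathcal N\subset X$ be negligible. Then $\mathcal N$ is meagre in every Fr\'echet space that embeds continuously in $X$ and contains the trigonometric polynomials of $X$. Moreover, a random element of $X$ whose real Fourier coefficients are independent and have no atoms lies outside $\mathcal N$ almost surely.
\end{lemma}

\begin{proof}
Let $f\not\equiv0$ be analytic on a ball, and let $\partial_j$ be the derivative along the $j$-th element of the Fourier basis of $X$. The span of this basis is dense, so at each point some $\partial^\alpha f$ is nonzero. Hence $\{f=0\}$ is covered by the countably many sets $\{\partial^\alpha f=0,\ \partial_j\partial^\alpha f\neq0\}$. Each of them is a countable union of closed sets, and it meets every line in the $j$-th direction in a countable set. This gives the first claim. The second follows by conditioning on the other coefficients.
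\end{proof}

\begin{lemma}\label{lem:alt}
Let $\mathcal B,Z,Z'$ be separable Banach spaces and let $\mathcal O\subset\mathcal B\times Z$ be open. Let $F:\mathcal O\to Z'$ be real--analytic, and suppose that its differential in the second variable is Fredholm at every zero. Then at least one of the following holds:
\begin{enumerate}[label=\textup{(\alph*)}]
\item the projection of $F^{-1}(0)$ to $\mathcal B$ is negligible;
\item there is an analytic map $\sigma$, from a nonempty open subset of $\mathcal B$ to $Z$, with $F(\beta,\sigma(\beta))=0$ for all $\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Lyapunov--Schmidt reduction and the Lindel\"of property, we may assume that $Z=\R^d$, that $Z'$ has finite dimension, and that $\mathcal O$ is a product of balls. We argue by induction on $d$.

If $F\equiv0$, a constant $\sigma$ gives (b). Otherwise there are a component $f$ of $F$ and a point $\zeta_0$ with $f(\cdot,\zeta_0)\not\equiv0$. The set $\{f(\cdot,\zeta_0)=0\}$ is negligible, which settles the case $d=0$. For $\beta$ outside this set, $f(\beta,\cdot)$ vanishes to finite order at each of its zeros. So every remaining zero of $F$ lies in one of the sets $\{\partial_\zeta^\alpha f=0,\ \partial_{\zeta_i}\partial_\zeta^\alpha f\ne0\}$. By the implicit function theorem, these sets are covered by countably many analytic graphs over open subsets of $\mathcal B\times\R^{d-1}$. Apply the induction hypothesis to the restriction of $F$ to each graph.
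\end{proof}

\subsection{Bounded solutions of the linearized system}

Let $G$ be the group of integer translations of $\R$ if $X$ is the full space. If $X$ is the space of even functions, let $G$ be generated by these translations and $x\mapsto-x$. In both cases $X\oplus\R$ is the space of all real continuous $G$--invariant functions.

Let $(\mu,u)$ be a soliton for $q\in X$. Since $\mu$ is in a gap and $u\to0$ at infinity, $u$ and $u'$ decay exponentially, by the roughness of exponential dichotomies \cite{Co78}. Set
\[
\Gamma:=\{\gamma\in G:u\circ\gamma=\pm u\}.
\]
This group contains no nontrivial translation, so it is either trivial or generated by one reflection.

\begin{lemma}\label{lem:ode}
Let $\lambda$ be an embedded eigenvalue. Its eigenfunction $(a,b)$ is unique up to a factor, can be taken real, and decays exponentially together with its derivative. Moreover, \eqref{lin} has a real solution $(\ta,\tb)\neq0$, bounded together with its derivative, such that the products $a\ta$, $a\tb$, $b\ta$, $b\tb$ are $\Gamma$--invariant and
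\begin{equation}\label{orth}
\int_\R(a\ta-b\tb)\,dx=0 .
\end{equation}
\end{lemma}

\begin{proof}
System \eqref{lin} is an integrable perturbation of a periodic system. By \eqref{emb}, the latter has four distinct Floquet multipliers $\rho,\rho^{-1},e^{ik},e^{-ik}$, with $0<|\rho|<1$ and $k\in(0,\pi)$. We apply Levinson's theorem \cite{Ea89} after the Floquet change of variables. On each half--line, it shows that the bounded solutions form a space of dimension three. The square integrable ones form a space of dimension one, and they decay exponentially. This proves the first claim.

The Wronskian $a\ta'-a'\ta+b\tb'-b'\tb$ is constant in $x$, and it is a nondegenerate form on the four--dimensional space of solutions. It vanishes if $(\ta,\tb)$ is bounded on one half--line. By counting dimensions, every solution whose Wronskian with $(a,b)$ vanishes is bounded on both half--lines.

If $\Gamma$ is trivial, let $\mathcal T$ be this three--dimensional space of real solutions. If $\Gamma$ contains a reflection, then $(a,b)$ has a definite parity under it, and we let $\mathcal T$ be the two--dimensional space of real solutions with the same parity. Their Wronskian with $(a,b)$ vanishes at the centre of the reflection, so they are bounded. In both cases $\mathcal T$ contains a nonzero element satisfying \eqref{orth}.
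\end{proof}

\subsection{A rigidity property of rough potentials}

Let $\lambda_1,\dots,\lambda_N$ be distinct embedded eigenvalues, with real eigenfunctions $(a_j,b_j)$. Let $(\ta_j,\tb_j)$ be a real multiple, possibly zero, of the solution given by Lemma \ref{lem:ode}. Let $v\in H^2(\R)$ be real, with $uv$ $\Gamma$--invariant, and suppose that
\begin{equation}\label{v}
(H_q-\mu-3u^2)v=2u\sum_j\omega_j,\qquad \omega_j:=(2a_j+b_j)\ta_j+(a_j+2b_j)\tb_j .
\end{equation}
Define
\begin{equation}\label{Theta}
\Theta:=uv+\sum_j\big(a_j\ta_j+b_j\tb_j\big).
\end{equation}

\begin{proposition}\label{prop:rough}
Suppose that $q$ is not of class $C^1$ on any interval, and that $\sum_{\gamma\in G}\Theta\circ\gamma\equiv0$. Then $v=0$ and $(\ta_j,\tb_j)=0$ for all $j$.
\end{proposition}

\begin{proof}
\emph{Step (i): one identity generates many.} The vector $\xi:=\big(u,v,(a_j,b_j,\ta_j,\tb_j)_j\big)$ solves
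\begin{equation}\label{system}
\xi''=(q-\mu)\xi+\Lambda\xi-\mathcal C(\xi).
\end{equation}
Here $\Lambda$ is diagonal, with entry $0$ on $u,v$, entry $-\lambda_j$ on $a_j,\ta_j$, and entry $\lambda_j$ on $b_j,\tb_j$. The map $\mathcal C$ is a homogeneous cubic polynomial, with components
\[
\mathcal C_u=u^3,\quad \mathcal C_v=3u^2v+2u\textstyle\sum_j\omega_j,\quad \mathcal C_{a_j}=u^2(2a_j+b_j),\quad \mathcal C_{b_j}=u^2(a_j+2b_j),
\]
and likewise for $\ta_j,\tb_j$. Each $\xi\circ\gamma$, with $\gamma\in G$, also solves \eqref{system}.

Regard the components of $\xi$ and of $p=\xi'$ as indeterminates. Let $\mathcal R$ be the ideal of real polynomials generated by $u,a_j,b_j$ and the corresponding components of $p$. For $P\in\mathcal R$ set
\[
J_P:=\sum_{\gamma\in G}P\big(\xi\circ\gamma,(\xi\circ\gamma)'\big).
\]
The series converges locally uniformly, since every monomial has an exponentially decaying factor and its other factors are bounded. The derivations
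\[
\mathsf F:=p\cdot\nabla_\xi+\big((\Lambda-\mu)\xi-\mathcal C(\xi)\big)\cdot\nabla_p,\qquad \mathsf K:=\xi\cdot\nabla_p
\]
preserve $\mathcal R$. By \eqref{system}, every $J_P$ is of class $C^1$, and
\[
J_P'=J_{\mathsf FP}+q\,J_{\mathsf KP}.
\]
Let $\mathcal I:=\{P\in\mathcal R:J_P\equiv0\}$. By hypothesis $\Theta\in\mathcal I$. Let $P\in\mathcal I$. If $J_{\mathsf KP}$ were nonzero on an interval, then $q=-J_{\mathsf FP}/J_{\mathsf KP}$ would be of class $C^1$ there. So $\mathsf KP\in\mathcal I$, and then $\mathsf FP\in\mathcal I$. Thus $\mathcal I$ is invariant under $\mathsf F$ and $\mathsf K$ separately.

\emph{Step (ii): two gradings.} We use the fact that a subspace invariant under a diagonalizable operator contains the eigencomponents of each of its elements. The commutator
\[
\mathsf K\mathsf F-\mathsf F\mathsf K=\xi\cdot\nabla_\xi-p\cdot\nabla_p
\]
preserves $\mathcal I$ and is diagonal on monomials. Let $P\in\mathcal I$ depend only on $\xi$ and be homogeneous of degree $n$. Then
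\[
\mathsf F^2P=\nabla^2P[p,p]+(\Lambda\xi\cdot\nabla P-n\mu P)-\mathcal C(\xi)\cdot\nabla P .
\]
The three terms are eigenvectors of the commutator with eigenvalues $n-4$, $n$ and $n+2$. Hence $\Lambda\xi\cdot\nabla P$ and $\mathcal C(\xi)\cdot\nabla P$ belong to $\mathcal I$.

The operator $\Lambda\xi\cdot\nabla$ is also diagonal on monomials, and we call its eigenvalues weights. The monomials $b_j\tb_j$ and $a_j\ta_j$ have weights $2\lambda_j$ and $-2\lambda_j$. The monomials $u$, $v$, $a_j\tb_j$ and $b_j\ta_j$ have weight $0$. By \eqref{emb}, $\lambda_i\neq-\lambda_j$ for all $i,j$, so the $2N$ weights $\pm2\lambda_j$ are distinct and nonzero. Splitting $\Theta$ by weight gives $b_j\tb_j\in\mathcal I$ and $uv\in\mathcal I$. Next,
\[
\mathcal C\cdot\nabla\big(u^{2l}b_j\tb_j\big)=(2l+4)\,u^{2l+2}b_j\tb_j+u^{2l+2}\big(a_j\tb_j+b_j\ta_j\big),
\]
and the two terms on the right have different weights. By induction,
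\begin{equation}\label{moments}
u^{2l}b_j\tb_j\in\mathcal I\qquad\text{for all }l\ge0 .
\end{equation}

\emph{Step (iii): separating the translates.} By \eqref{moments} and the Weierstrass theorem,
\begin{equation}\label{sep}
\sum_{\gamma\in G}f\big(u(\gamma x)^2\big)\,(b_j\tb_j)(\gamma x)=0\qquad\text{for all }f\in C(\R),\ x\in\R .
\end{equation}
For $\gamma\notin\Gamma$, the functions $u\circ\gamma\mp u$ are nonzero differences of two solutions of the soliton equation. They solve linear second order equations, so their zeros are isolated. The same is true of the zeros of $u$. Hence, for all but countably many $x$, we have $u(x)^2>0$ and $u(\gamma x)^2\ne u(x)^2$ for all $\gamma\notin\Gamma$.

The numbers $u(\gamma x)^2$ accumulate only at $0$. So for such $x$ we can choose $f$ equal to $1$ at $u(x)^2$ and to $0$ at all the other values. Since $b_j\tb_j$ is $\Gamma$--invariant, \eqref{sep} gives $(b_j\tb_j)(x)=0$. Thus $b_j\tb_j\equiv0$.

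Now $b_j\not\equiv0$, for otherwise \eqref{lin} would give $u^2a_j\equiv0$. So $\tb_j$ vanishes on an interval. By \eqref{lin}, $\ta_j$ vanishes there too, and hence $(\ta_j,\tb_j)\equiv0$.

It follows that the functions $\omega_j$ vanish, so $u^{2l+2}\omega_j\in\mathcal I$. Since $uv\in\mathcal I$ and
\[
\mathcal C\cdot\nabla(u^{2l+1}v)=(2l+4)\,u^{2l+3}v+2u^{2l+2}\textstyle\sum_j\omega_j,
\]
we obtain $u^{2l}\,uv\in\mathcal I$ for all $l\geq0$. The same separation argument gives $uv\equiv0$, so $v=0$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:emb}]
For part (i), take $N=3$, $\mathcal B=X$ and $q=V+\delta W$, with unknowns $\delta,\mu,u$ and $(\lambda_j,a_j,b_j)_{j\le N}$. For part (ii), take $N=1$, $q=Q$ and $\mathcal B=X\times\R\ni(Q,\mu)$, with unknowns $u,\lambda_1,a_1,b_1$.

\emph{Step (i): an analytic Fredholm map.} Fix $\eta\in\{1,1/2,1/3,\dots\}$. We take $u,a_j,b_j$ in the real space $H^2$ with weight $\cosh(\eta x)$. Let $F$ collect the soliton equation and the $N$ systems \eqref{lin}, with values in the corresponding weighted $L^2$ spaces. This is a continuous polynomial map. Let $\mathcal O$ be the open set where $u\ne0$, $(a_j,b_j)\neq0$, the $\lambda_j$ are distinct, $\delta\ne0$ in part (i), and
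\[
|\Delta_q(\mu+\lambda_j)|<2,\qquad |\Delta_q(\mu-\lambda_j)|>2\cosh\eta,\qquad|\Delta_q(\mu)|>2\cosh\eta .
\]
By Lemma \ref{lem:ode}, every soliton with $N$ embedded eigenvalues gives a zero of $F$ in $\mathcal O$ for some $\eta$.

At the energies $E=\mu$ and $E=\mu\pm\lambda_j$, no Floquet multiplier has modulus $e^{\pm\eta}$. The weighted equation then has exponential dichotomies on both half--lines, so $H_q-E$ is Fredholm between the weighted spaces \cite{Pa84}. The other terms in the differential of $F$ with respect to the unknowns are compact. Hence Lemma \ref{lem:alt} applies. We claim that alternative (b) is impossible.

\emph{Step (ii): excluding an analytic family.} Suppose that (b) holds. The domain of $\sigma$ contains a point at which $W$ is a trigonometric polynomial and $V$ is nowhere differentiable. Indeed, one can add to a trigonometric polynomial a small multiple of $\sum_{n\ge1}2^{-n/2}\cos(2^{n+1}\pi x)$. We work at this point, where $q$ is nowhere differentiable.

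Consider the pairs consisting of real multiples $(\ta_j,\tb_j)_{j\le N}$ of the solutions in Lemma \ref{lem:ode} and a solution $v$ of \eqref{v} with $uv$ $\Gamma$--invariant. The operator $L:=H_q-\mu-3u^2$ is self--adjoint and Fredholm on the functions with the parity of $u$, and the right side of \eqref{v} has this parity. So these pairs form a vector space of dimension at least $N$, on which $\Theta$ depends linearly. We choose a nonzero pair. In part (i), where $N=3$, we choose it so that
\begin{equation}\label{two}
\int_\R\Theta\,dx=\int_\R W\Theta\,dx=0 .
\end{equation}

Differentiate $F(\beta,\sigma(\beta))=0$ in an arbitrary direction of $\mathcal B$. Denote derivatives by a dot, and put $g:=\dot q-\dot\mu$. The soliton equation gives $L\dot u=-gu$. Multiply the derivative of the $j$-th system \eqref{lin} by $(\ta_j,\tb_j)$ and integrate by parts. The terms containing $(\dot a_j,\dot b_j)$ cancel, since these functions decay and $(\ta_j,\tb_j)$ is a bounded solution. The term containing $\dot\lambda_j$ vanishes by \eqref{orth}. What remains is
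\[
\int g\,(a_j\ta_j+b_j\tb_j)=\int2u\dot u\,\omega_j .
\]
By \eqref{v}, the sum of the right sides is $\int\dot u\,Lv=-\int g\,uv$. Hence $\int g\,\Theta=0$.

In part (ii), $g$ is an arbitrary element of $X\oplus\R$. In part (i), $g=\dot V+\delta\dot W+\dot\delta\,W-\dot\mu$, where $\dot V+\delta\dot W$ is an arbitrary element of $X$ because $\delta\neq0$. Using \eqref{two}, we find in both cases that $\Theta$ is orthogonal to every continuous $G$--invariant function. This means that $\sum_\gamma\Theta\circ\gamma\equiv0$. By Proposition \ref{prop:rough} the chosen pair is zero, a contradiction.

\emph{Step (iii): the exceptional set.} Alternative (a) thus holds for every $\eta$, which proves part (i). In part (ii), the exceptional pairs $(Q,\mu)$ are covered by countably many sets $\{f_i=0\}$, where $f_i\not\equiv0$ is analytic on the product of a ball and an interval. Choose $\mu_i$ with $f_i(\cdot,\mu_i)\not\equiv0$, and add the zero sets of these functions to $\mathcal N$. For $Q\notin\mathcal N$, each $f_i(Q,\cdot)$ has only countably many zeros.
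\end{proof}

\section{An instability criterion}\label{sec:crit}

Let $(\mu,u)$ be any soliton for $q$, and set
\[
A:=H_q-2u^2,\qquad \Sigma(E):=u^2\big(A-(2\mu-E)\big)^{-1}u^2\quad\text{for }\im E<0 .
\]
The essential spectrum of $A$ is $\sigma(H_q)$, and $\im\langle\Sigma(E)b,b\rangle\ge0$. In terms of $E=\mu-\lambda$, system \eqref{lin} reads
\begin{equation}\label{linE}
(A-E)b=u^2a,\qquad\big(A-(2\mu-E)\big)a=u^2b .
\end{equation}

\subsection{From bound states to eigenvalues}

\begin{proposition}\label{prop:cluster}
Let $r>0$, and let $\Omega$ be a bounded connected component of the set $\{E\in\C:\dist(E,\sigma(A))<r\}$ with $\overline\Omega\cap\sigma(H_q)=\emptyset$. Suppose that
\begin{equation}\label{gain}
\big\|\,|A-E|^{-1/2}\,\Sigma(E)\,|A-E|^{-1/2}\big\|\le\tfrac12\qquad\text{for all }E\in\partial\Omega\text{ with }\im E<0 .
\end{equation}
Then the soliton has an eigenvalue $\lambda$ with $\im\lambda\ge0$ and $\mu-\lambda\in\overline\Omega$.
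\end{proposition}

\begin{proof}
The set $\Omega$ is a finite union of discs of radius $r$ centred at eigenvalues of $A$. For $0<\kappa<r/2$ and $t\in[0,1]$, consider the operator
\[
\mathcal M_t:=\begin{pmatrix}A-i\kappa&-tu^2\\ tu^2&2\mu-A\end{pmatrix}
\]
acting on pairs $(b,a)$, and the region $\Omega_\kappa:=\Omega\cap\{\im E<-\kappa/2\}$. For $\im E<0$, the operator $\mathcal M_t-E$ is invertible if its Schur complement
\[
S:=A-E-i\kappa-t^2\Sigma(E)
\]
is invertible. We check this on $\partial\Omega_\kappa$.

If $E\in\partial\Omega$, then $\dist(E,\sigma(A))=r$. By \eqref{gain},
\[
\big\|\,|A-E|^{-1/2}\big(i\kappa+t^2\Sigma(E)\big)|A-E|^{-1/2}\big\|\le\kappa/r+1/2<1,
\]
so $S$ is invertible by a Neumann series. If $\im E=-\kappa/2$, then $\im\langle Sb,b\rangle\le-\frac\kappa2\|b\|^2$. The opposite inequality holds for the adjoint, so $S$ is again invertible.

The Riesz projection of $\mathcal M_t$ associated with $\Omega_\kappa$ is therefore continuous in $t$, and its rank is constant. At $t=0$ the rank is the number of eigenvalues of $A$ in $\Omega$, which is finite and positive. So $\mathcal M_1$ has an eigenvalue $E_\kappa\in\Omega_\kappa$, with an eigenvector $(b_\kappa,a_\kappa)$. The second row shows that $b_\kappa\neq0$, and we normalize $\|b_\kappa\|=1$.

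Pair the two rows with $b_\kappa$ and $a_\kappa$ respectively, and take imaginary parts. This gives
\[
\big(|\im E_\kappa|-\kappa\big)\|b_\kappa\|^2=|\im E_\kappa|\,\|a_\kappa\|^2 .
\]
Hence $\|a_\kappa\|\le1$, and the equations bound $(b_\kappa,a_\kappa)$ in $H^2(\R)^2$.

Along a sequence $\kappa\to0$, $E_\kappa$ tends to some $E\in\overline\Omega$ with $\im E\le0$, and $(b_\kappa,a_\kappa)$ converges weakly to a solution $(b,a)\in H^2(\R)^2$ of \eqref{linE}. Finally,
\[
b_\kappa=(H_q-E_\kappa-i\kappa)^{-1}u^2(a_\kappa+2b_\kappa).
\]
Multiplication by $u^2$ is compact from $H^2$ to $L^2$, and $E\notin\sigma(H_q)$. So $b_\kappa$ converges strongly, and $\|b\|=1$.
\end{proof}

\subsection{From eigenvalues to orbital instability}

We use the following result of Henry \cite[Theorem 5.1.5]{He81}. Let $T$ be a continuous map defined near $0$ in a real Banach space, with $T(h)=T_0h+O(\|h\|^2)$, where $T_0$ is bounded and has spectral radius greater than one. Then some ball around $0$ is left by orbits of $T$ that start arbitrarily close to $0$.

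\begin{proposition}\label{prop:orb}
A soliton with an unstable eigenvalue is orbitally unstable.
\end{proposition}

\begin{proof}
Let $\mathcal S$ be the map $\psi(0)\mapsto e^{i\mu}\psi(1)$ defined by \eqref{NLS}. It fixes $u$ and commutes with phase rotations. It is smooth near $u$ in $H^1(\R)$, because this space is an algebra on which $e^{-itH_q}$ is a strongly continuous group.

For $\phi$ near the circle $\{e^{i\theta}u\}$, put $\varrho(\phi):=e^{-i\arg\langle\phi,u\rangle}\phi-u$. This map is smooth and invariant under phase rotations, and it takes values in $Y:=\{h\in H^1:\im\langle h,u\rangle=0\}$. Moreover, $\|\varrho(\phi)\|_{H^1}$ is at most a constant times the distance from $\phi$ to the circle.

Define $T(h):=\varrho(\mathcal S(u+h))$ for small $h\in Y$. Then $T^n(h)=\varrho(\mathcal S^n(u+h))$ as long as the orbit stays near the circle. The operator $\mathcal S'(u)$ fixes $iu$, and $T'(0)$ is the operator it induces on $H^1/\R iu\simeq Y$. If $\im\lambda>0$, the complexification of $\mathcal S'(u)$ has the eigenvalue $e^{-i\lambda}$, of modulus greater than one. It is different from $1$, so it is also an eigenvalue on the quotient. Henry's theorem concludes the proof.
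\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:edge}}\label{sec:proof}

In the next three subsections we work under the hypotheses of Theorem \ref{thm:main}. We write $q=V+\delta W$, $\mu=\mu_\delta$ and $u=u_\delta$, and we let $A$ and $\Sigma$ be as in Section \ref{sec:crit}. From \eqref{approx} and the embedding $H^2\subset L^\infty$ we obtain
\begin{equation}\label{size}
\|u\|_\infty^2\le C\delta,\qquad\|u\|\le C,\qquad\big\|u^2-\delta\,U(\cdot,\delta\,\cdot)^2\big\|_{L^2\cap L^\infty}\le C\delta^{3/2}.
\end{equation}
Since $U^2$ is $1$--periodic in its first variable and $\Psi_\pm$ are Schwartz functions, it follows that
\begin{equation}\label{slow}
\|u^2\|\le C\delta^{1/2},\qquad\|(\tau-1)u^2\|\le C\delta^{3/2}.
\end{equation}

\subsection{Bound states in the well of the soliton}

Let $\Phi$ be the real periodic solution at $\Eb$, with $\int_0^1\Phi^2=1$. Set
\[
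e(y):=2\int_0^1U(x,y)^2\,\Phi(x)^2\,dx,\qquad e_*:=\max e>0,
\]
and consider the intervals
\[
J':=\Big[\Eb-\frac{\delta e_*}2,\ \Eb-\frac{\delta e_*}4\Big]\ \subset\ J:=\Big[\Eb-\delta e_*,\ \Eb-\frac{\delta e_*}8\Big].
\]

\begin{lemma}\label{lem:wkb}
For small $\delta$, the interval $J$ is disjoint from $\sigma(H_q)$ and contains at most $C\delta^{-1/2}$ points of $\sigma(A)$. Every point of $J'$ is within $C\delta^{3/2}$ of $\sigma(A)$.
\end{lemma}

\begin{proof}
The first statement is Lemma \ref{lem:count} with $q_0=V$, $\eps^2=\delta$ and $w=2u^2$. Its hypotheses follow from \eqref{edge}, \eqref{even} and \eqref{size}.

For the second statement we construct a quasimode. Since $\int_0^1\Phi\Phi'=0$, there is a real periodic $\Phi_1$ with $(H_V-\Eb)\Phi_1=2\Phi'$. For every smooth $\zeta$,
\begin{equation}\label{corr}
(H_V-\Eb)(\zeta\Phi+\zeta'\Phi_1)=-\zeta''(\Phi+2\Phi_1')-\zeta'''\Phi_1 .
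\end{equation}
Put $m:=\int_0^1\Phi\,(\Phi+2\Phi_1')$. Taking $\zeta=e^{ikx}$ in \eqref{corr} shows that the band function starting at $\Eb$ is $\Eb+mk^2+O(k^3)$. Since $\Delta_V=2\cos k$ along this band, $m=-1/\Delta_V'(\Eb)>0$.

Let $E=\Eb-\delta e_0\in J'$. Fix a nonzero $\chi\in C_c^\infty(\R)$ supported in an interval on which $e>3e_*/4$. On that interval, let $\theta$ satisfy
\[
m\,\theta'(y)^2=e(y)-e_0,\qquad\theta'>0 .
\]
The derivatives of $\theta$ are bounded uniformly in $e_0$. Since $\int_0^1W\Phi^2=0$, the choice of $\theta$ makes the right side of
\[
(H_V-\Eb)\Phi_2(\cdot,y)=\big(2U(\cdot,y)^2-W-e_0\big)\Phi-\theta'(y)^2(\Phi+2\Phi_1')
\]
orthogonal to $\Phi$ on $[0,1]$. So this equation has a solution $\Phi_2$ that is smooth in $(x,y)$ and periodic in $x$. Define
\[
\zeta(x):=\chi(\delta x)\,e^{i\theta(\delta x)/\sqrt\delta},\qquad b:=\zeta\Phi+\zeta'\Phi_1+\delta\,\zeta\,\Phi_2(x,\delta x).
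\]
Uniformly in $x$, we have $\zeta'=O(\delta^{1/2})$, $\zeta''=-\delta\,\theta'(\delta x)^2\zeta+O(\delta^{3/2})$ and $\zeta'''=O(\delta^{3/2})$. By \eqref{size},
\[
A-E=(H_V-\Eb)+\delta\big(W-2U(x,\delta x)^2+e_0\big)+O(\delta^{3/2}).
\]
By \eqref{corr} and the equation for $\Phi_2$, the terms of order $\delta$ in $(A-E)b$ cancel. Hence $(A-E)b=O(\delta^{3/2})$ pointwise, on a support of length $O(1/\delta)$. Since $\|b\|\ge c\,\delta^{-1/2}$, we get $\|(A-E)b\|\le C\delta^{3/2}\|b\|$.
\end{proof}

\subsection{The coupling to radiation}

\begin{lemma}\label{lem:sigma}
There is $K>0$ such that, for small $\delta$, the inequality in \eqref{gain} holds whenever $\re E\in J$, $-\delta\le\im E<0$ and $\dist(E,\sigma(A))\ge K\delta^2$.
\end{lemma}

\begin{proof}
The point $z=2\mu-E$ is within $O(\delta)$ of $2\mu_*-\Eb$. By \eqref{res} and \eqref{size}, Lemma \ref{lem:lap} applies with $w=2u^2$. It gives
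\begin{equation}\label{bil}
|\langle\Sigma(E)b,b'\rangle|\le C\,[u^2b]\,[u^2b'] .
\end{equation}
We have $(\tau-1)(u^2b)=(\tau u^2)(\tau-1)b+b\,(\tau-1)u^2$. By \eqref{size}, \eqref{slow} and the Cauchy--Schwarz inequality,
\[
[u^2b]^2\le C\delta^2\|b\|^2+C\delta\,\|(\tau-1)b\|^2 .
\]
By \eqref{edge}, $0\le2-\Delta_V(s)\le C|s-\Eb|$ for $s\in\sigma(H_V)$. So \eqref{tau} gives
\[
\|(\tau-1)b\|^2=\big\langle(2-\Delta_V(H_V))b,b\big\rangle\le C\big\langle|H_V-\Eb|\,b,b\big\rangle .
\]
Since $\|A-H_V\|+|E-\Eb|\le C\delta$, we have $\|(H_V-\Eb)b\|\le C\|(|A-E|+\delta)b\|$. The square root is operator monotone, so $|H_V-\Eb|\le C(|A-E|+\delta)$ in the sense of forms. Using $|A-E|\ge K\delta^2$, we conclude that
\[
[u^2b]^2\le C\delta\,\big\langle(|A-E|+\delta)b,b\big\rangle\le C\Big(\delta+\frac1K\Big)\big\||A-E|^{1/2}b\big\|^2,
\]
with $C$ independent of $K$. Insert this in \eqref{bil}, and take first $K$ large and then $\delta$ small.
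\end{proof}

\subsection{Dirac solitons}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $r:=K\delta^2$. Consider the components of $\{\dist(E,\sigma(A))<r\}$ that contain a point of $\sigma(A)$ within $C\delta^{3/2}$ of $J'$, with $C$ as in Lemma \ref{lem:wkb}.

Each of them is a chain of overlapping discs of radius $r$. By Lemma \ref{lem:wkb}, at most $C\delta^{-1/2}$ such discs have their centre in $J$, and their diameters add up to $O(\delta^{3/2})$. The endpoints of $J$ are at distance at least $\delta e_*/8$ from $J'$, so for small $\delta$ the chain cannot reach them. Thus each of these components has diameter $O(\delta^{3/2})$, and its closure lies in the strip $\{\re E\in J\}$.

Every point of $J'$ is within $C\delta^{3/2}$ of one of these components, and $J'$ has length $\delta e_*/4$. So there are at least $c\,\delta^{-1/2}$ of them. By Lemma \ref{lem:sigma} and Proposition \ref{prop:cluster}, the closure of each contains a point $\mu-\lambda$, where $\lambda$ is an eigenvalue with $0\le\im\lambda\le K\delta^2$. A point lies in the closure of at most two components. We therefore obtain at least $c\,\delta^{-1/2}$ distinct eigenvalues satisfying \eqref{where}.

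If one of them is real, then $\mu-\lambda\in J$ is in a gap of $H_q$. Also $\mu+\lambda=2\mu_*-\Eb+O(\delta)$, so $|\Delta_q(\mu+\lambda)|<2$ by \eqref{res}. Hence it is embedded.

If $V+W\notin\mathcal N$, Theorem \ref{thm:emb}(i) shows that at most two of these eigenvalues are real. For small $\delta$ there are more than two of them, and Proposition \ref{prop:orb} gives orbital instability.
\end{proof}

\subsection{Solitons near band edges}

\begin{proof}[Proof of Theorem \ref{thm:edge}]
Now $q=Q$, and constants may depend on $M$. At the bottom of the spectrum, $\Delta_Q(E_0)=2$ and $\Delta_Q'(E_0)<0$, and there is a positive periodic solution $\Phi$. Let $\chi\in C_c^\infty(\R)$ be real and equal to $1$ on $[-1,1]$. For $0<s\le1$, the function $b:=\Phi(x)\chi(s\eps x)$ satisfies $\|b\|^2\le C/(s\eps)$ and
\[
\langle(A-E_0)b,b\rangle=s^2\eps^2\int\Phi^2\chi'(s\eps x)^2\,dx-2\int u^2b^2\,dx\le Cs\eps-c\,\eps .
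\]
Fixing $s$ small, we find that the lowest point $E_1$ of $\sigma(A)$ satisfies
\[
E_0-2M^2\eps^2\le E_1\le E_0-c_0\eps^2
\]
for some $c_0>0$. By Lemma \ref{lem:count}, $A$ has at most $C$ eigenvalues below $E_0-c_0\eps^2/2$.

For $E$ near $E_0$ with $\im E<0$, and $\mu$ near $\mu_0$, the first bound in \eqref{lap} gives
\[
\|\Sigma(E)\|\le C\|u^2\|^2\le C_1\eps^3 .
\]
Take $r:=2C_1\eps^3$, and let $\Omega$ be the component of $\{\dist(E,\sigma(A))<r\}$ that contains $E_1$. It has diameter $O(\eps^3)$, so its closure avoids $\sigma(H_Q)$, and \eqref{gain} holds on its boundary.

Proposition \ref{prop:cluster} gives an eigenvalue $\lambda$ with $\im\lambda\ge0$ and $\mu-\lambda\in\overline\Omega$. If it were real, it would be embedded, because $\mu+\lambda$ is close to $2\mu_0-E_0$. This is excluded by Theorem \ref{thm:emb}(ii). So $\lambda$ is unstable, and Proposition \ref{prop:orb} applies.
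\end{proof}

\end{document}
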